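\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cB}{\overline{\mathrm{B}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cond}[1]{\ensuremath{\mathbf{(C)}_{#1}}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of uniform shrinking and\\[1ex]
expansion under isotropic Brownian flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}\small
\noindent{\slshape\bfseries Summary.}
Baxendale and Dimitroff proved that, under a condition on the potential
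spectral measure, an isotropic Brownian flow with drift has positive
probability of holding the image of a large ball inside a small ball
throughout a prescribed time interval, and likewise for expansion. We give
a short proof of their theorem. It rests on one Gaussian regression and on
the first Picard approximation to the flow, and needs no control theorem,
change of measure or reproducing kernel Hilbert space. By a separate
argument we then show that the conclusion holds whenever the generating
field is not divergence-free.
\end{quote}

\section{Introduction}\label{sec-intro}

A stochastic flow describes the simultaneous motion of all the particles in
a random velocity field, and so allows one to ask what happens to a whole
region of space. Isotropic Brownian flows (IBF) arise when the field is
Gaussian, white in time, and invariant in law under rigid motions. Their
basic theory is due to Le Jan \cite{LeJ85} and to Baxendale and Harris
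\cite{BaH86}. The growth of sets over long times was studied by Cranston,
Scheutzow and Steinsaltz \cite{CSS99} and by Scheutzow and Steinsaltz
\cite{SS02}.

Our subject is a question about finite times. Given radii $r<R$ and times
$0<T_1<T_2$, can the image of the ball of radius $R$ lie in the ball of
radius $r$ during all of $[T_1,T_2]$? Baxendale and Dimitroff \cite{BD09}
showed that this has positive probability under a spectral condition
\cond{\rho}. They construct an inward pointing vector field in the
reproducing kernel Hilbert space of the noise, and force the flow to follow
it by means of a control theorem. That theorem, which goes back to
Dolgopyat, Kaloshin and Koralov \cite{DKK04} and also appears in Dimitroff's
thesis \cite{Dim06}, is proved using a series expansion of the noise,
Girsanov's theorem, a time change, and estimates on the derivative of the
flow. Two further arguments extend the time interval and pass from one
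radius to a range of radii.

The point of this paper is that no steering is necessary. Over a short time
$\ve$ the displacement of the particles is, to leading order, $\sqrt\ve$
times a Gaussian vector field whose law does not depend on $\ve$. With
probability bounded away from zero this field points inwards on a given
sphere, and then the ball loses $\sqrt\ve$ of its radius. Repeating this
step takes the radius from $R$ to below $r$ in time $O(\sqrt\ve)$, and
repeating it further keeps the radius there.

Two ideas are taken from \cite{BD09}: that \cond{\rho} says that the flux
of the field through a sphere has positive variance, and that events on
disjoint time intervals can be concatenated. Both are worked out below, and
no result of \cite{BD09} is assumed. The short time estimate is a routine
form of the first term in the stochastic Taylor expansion.

Section \ref{sec-IBF} fixes the setting and Section \ref{sec-main} states
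the results. Sections \ref{sec-flux}, \ref{sec-short} and \ref{sec-pf} are
the whole proof of the theorem of \cite{BD09}. Section \ref{sec-remove} is
a supplement, not used in that proof, which settles the case left open in
\cite[Remark 6.1]{BD09}.

\section{Isotropic Brownian flows}\label{sec-IBF}

Let $d\ge2$. We write $\B_\rho$ and $\cB_\rho$ for the open and closed
balls of radius $\rho$ about $0\in\R^d$, and $\sigma$ for the uniform
probability measure on $\Sp$.

An \emph{isotropic Brownian field} is a continuous centered Gaussian field
$M:\R_+\times\R^d\to\R^d$ with
$\E[M(t,x)M(s,y)^T]=(s\wedge t)\,b(x-y)$, where $b(x)=O^Tb(Ox)O$ for every
orthogonal matrix $O$. As in \cite{BD09}, $b$ is $C^4$ and $b(0)=I$. Since
$b$ is also even and bounded,
\begin{equation}\label{blip}
 \operatorname{tr}\big(I-b(x)\big)\le C|x|^2 .
\end{equation}
Put $N=M(1,\cdot)$. For each $\ve>0$ the field
$N_\ve=\ve^{-1/2}M(\ve,\cdot)$ has the same law as $N$.

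Yaglom's spectral representation \cite[Section 4]{Yag57} reads
\[
 b(x)=\mu_0I+\int_{(0,\infty)}\int_{\Sp}e^{is\langle x,u\rangle}
 \Big[\mu_1\,uu^TM_P(\dd s)+\mu_2\,(I-uu^T)M_S(\dd s)\Big]\sigma(\dd u).
\]
Here $\mu_0,\mu_1,\mu_2\ge0$, and the \emph{potential} and
\emph{solenoidal spectral measures} $M_P$ and $M_S$ are finite nonzero
measures on $(0,\infty)$. The field is divergence-free exactly when
$\mu_1=0$. Let $m$ be a compactly supported $\R^d$-valued measure and put
$\widehat m(\lambda)=\int e^{i\langle x,\lambda\rangle}m(\dd x)$. Each of
the three terms of $b$ is positive semi-definite. Keeping only the
potential one and using Fubini's theorem, we get
\begin{equation}\label{var}
 \operatorname{Var}\int\langle N(x),m(\dd x)\rangle\ \ge\
 \mu_1\int_{(0,\infty)}\int_{\Sp}|\langle\widehat m(su),u\rangle|^2\,
 \sigma(\dd u)M_P(\dd s).
\end{equation}

Let $v:\R^d\to\R^d$ be globally Lipschitz; this includes the $C^2_b$ drifts
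of \cite{BD09}. Set $F(t,x)=M(t,x)+tv(x)$. The \emph{IBF with drift} is the
solution of the It\^o equation
\[
 \phi_{s,t}(x)=x+\int_s^tF(\dd u,\phi_{s,u}(x)),\qquad \phi_t:=\phi_{0,t}.
\]
We use the following basic facts from Kunita
\cite[Sections 3.2, 3.4 and 4.5]{Ku90}. The solution has finite moments of
all orders, bounded on bounded time intervals. It has a version which is
continuous in $(s,t,x)$ and consists of homeomorphisms of $\R^d$ with
$\phi_{s,t}=\phi_{u,t}\circ\phi_{s,u}$ for $s\le u\le t$. The map
$\phi_{s,t}$ is determined by the increments of $M$ on $[s,t]$, and these
increments are stationary and independent. Finally, for continuous adapted
$X$ and $Y$, the martingales $\int M(\dd u,X_u)$ and $\int M(\dd u,Y_u)$
have covariation $\int b(X_u-Y_u)\,\dd u$.

\section{Uniform shrinking and expansion}\label{sec-main}

Throughout, $\phi$ is an IBF with drift and $\J_\nu$ is the Bessel function
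of the first kind. For $\rho>0$ the hypothesis of \cite{BD09} is as follows.

\medskip
\noindent{\bf Condition \cond{\rho}:} $\mu_1>0$, and $\J_{d/2}(\rho s)\ne0$
for some $s$ in the support of $M_P$.
\medskip

The next three statements are Theorems 3.2 and 3.3 and Corollary 3.4 of
\cite{BD09}, together with the expansion versions in Remark 3.5 there.

\begin{theo}\label{thm1}
If \cond{R} holds, there is $\delta\in(0,R)$ such that for all $0<T_1<T_2$
both of the events
\[
 \{\phi_t(\B_{R+\delta})\subset\B_{R-\delta}\ \ \forall t\in[T_1,T_2]\},
 \qquad
 \{\phi_t(\B_{R-\delta})\supset\B_{R+\delta}\ \ \forall t\in[T_1,T_2]\}
\]
have positive probability.
\end{theo}

\begin{theo}\label{thm2}
Let $0<r\le R$, and suppose that \cond{\rho} holds for every
$\rho\in[r,R]$. Then for all $0<T_1<T_2$,
\begin{align}
 \P\big(\phi_t(\cB_R)\subset\B_r\ \text{ for all }t\in[T_1,T_2]\big)&>0,
 \label{shrink}\\
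 \P\big(\phi_t(\B_r)\supset\cB_R\ \text{ for all }t\in[T_1,T_2]\big)&>0.
 \label{expand}
\end{align}
\end{theo}

\begin{corollary}\label{cor}
If \cond{\rho} holds for every $\rho>0$, then \eqref{shrink} and
\eqref{expand} hold for all $r,R>0$ and all $0<T_1<T_2$.
\end{corollary}

The corollary is immediate from Theorem \ref{thm2}, since for $r>R$ we may
replace $r$ by $R$. The two theorems are proved in Section \ref{sec-pf}.

Condition \cond{\rho} can fail although $\mu_1>0$, for example when $M_P$
is a point mass. The following supplement covers that case.

\begin{theo}\label{thm3}
If $\mu_1>0$, then \eqref{shrink} and \eqref{expand} hold for all $r,R>0$
and all $0<T_1<T_2$.
\end{theo}

This hypothesis cannot be dropped, because the flow preserves volume when
$\mu_1=0$ and $v=0$.

\section{The flux of the generating Brownian field}\label{sec-flux}

\begin{propo}\label{prop-flux}
The set of $\rho>0$ for which \cond{\rho} holds is open. For every compact
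interval $D$ in this set there is $\kappa>0$ such that for all $\rho\in D$,
\[
 \P\big(\langle N(\rho\theta),\theta\rangle\le-2\ \ \forall\theta\in\Sp\big)
 =\P\big(\langle N(\rho\theta),\theta\rangle\ge2\ \ \forall\theta\in\Sp\big)
 \ge\kappa .
\]
\end{propo}

\noindent{\bf Proof.}
Put $X(\theta)=\langle N(\rho\theta),\theta\rangle$ and let
$\xi=\int X\,\dd\sigma$ be the mean flux. Poisson's integral is
$\int\cos(z\theta_1)\,\sigma(\dd\theta)
=\Gamma(\frac d2)(2/z)^{d/2-1}\J_{d/2-1}(z)$. Differentiating it with the
rule $(z^{-\nu}\J_\nu)'=-z^{-\nu}\J_{\nu+1}$ (see
\cite[Sections 3.2 and 3.3]{Wat44}) gives
\[
 g(z):=\int\theta_1\sin(z\theta_1)\,\sigma(\dd\theta)
 =\Gamma(\tfrac d2)\,(2/z)^{d/2-1}\J_{d/2}(z),\qquad z>0 .
\]
The measure $m$ with $\xi=\int\langle N,\dd m\rangle$ satisfies
\[
 \langle\widehat m(su),u\rangle
 =\int\langle\theta,u\rangle e^{i\rho s\langle\theta,u\rangle}\sigma(\dd\theta)
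 =ig(\rho s).
\]
Hence, by \eqref{var},
\[
 \E\xi^2\ge q(\rho):=\mu_1\int g(\rho s)^2\,M_P(\dd s).
\]
Since $g$ is bounded and continuous, $q$ is continuous, and $q(\rho)>0$ if
and only if \cond{\rho} holds. This proves openness, and shows that
$\min_Dq>0$.

By isotropy $\E[X(\theta)\xi]$ does not depend on $\theta$, so it equals
its $\sigma$-average $\E\xi^2$. Thus $X(\theta)-\xi$ is uncorrelated with
$\xi$ for every $\theta$. As everything is jointly Gaussian, the process
$X-\xi$ is independent of $\xi$. Choose $a$ so that with probability at
least $1/2$ we have $|N(x)|\le a$ for all $|x|\le\max D$. On that event
$|X-\xi|\le2a$. Therefore
\[
 \P(\max X\le-2)\ \ge\ \P(\xi\le-2-2a)\,\P\big(\max|X-\xi|\le2a\big)
 \ \ge\ \tfrac12\,\P(\xi\le-2-2a).
\]
The right side is bounded away from $0$ for $\rho\in D$, because $\xi$ is a
centered Gaussian variable with variance at least $\min_Dq$. The two
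probabilities in the statement agree because $-N$ has the law of $N$.
\hfill$\Box$

\section{A short time estimate for stochastic flows}\label{sec-short}

\begin{propo}\label{prop-short}
For every compact $K\subset\R^d$,
\[
 \sup_{x\in K}\left|\frac{\phi_\ve(x)-x}{\sqrt\ve}-N_\ve(x)\right|
 \longrightarrow0\quad\text{in probability as }\ve\downarrow0 .
\]
\end{propo}

\noindent{\bf Proof.}
We may take $K$ to be a cube. Fix $p>2d$. Constants below do not depend on
$\ve\le1$ or on $x,y\in K$. For a continuous adapted process $X$ put
\[
 \|X\|_*=\sup_{t\le\ve}\|X_t\|_{L^p},\qquad
 \Lambda(X)_t=\int_0^tF(\dd u,X_u).
\]
The martingale part of $\Lambda(X)-\Lambda(Y)$ has total quadratic
variation $2\int\operatorname{tr}(I-b(X_u-Y_u))\,\dd u$. So \eqref{blip},
the Burkholder--Davis--Gundy and Minkowski inequalities, and the Lipschitz
property of $v$ give
\begin{equation}\label{picard}
 \|\Lambda(X)-\Lambda(Y)\|_*\le C_0\sqrt\ve\,\|X-Y\|_* .
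\end{equation}
Now $\phi(x)=x+\Lambda(\phi(x))$, while for the constant process $x$ we have
$\Lambda(x)=F(\cdot,x)$ and $\|\Lambda(x)\|_*\le C\sqrt\ve$. Once
$C_0\sqrt\ve\le1/2$, it follows from \eqref{picard} that
\[
 \|\phi(x)-x\|_*\le2\|\Lambda(x)\|_*\le C\sqrt\ve,\qquad
 \|\phi(x)-\phi(y)\|_*\le2|x-y| .
\]
Let $Z(x)=\phi_\ve(x)-x-F(\ve,x)=\Lambda(\phi(x))_\ve-\Lambda(x)_\ve$.
Applying \eqref{picard} to the pairs $(\phi(x),x)$, $(\phi(x),\phi(y))$ and
$(x,y)$, we find
\[
 \|Z(x)\|_{L^p}\le C\ve,\qquad
 \|Z(x)-Z(y)\|_{L^p}\le C\sqrt\ve\,|x-y| .
\]
Taking the geometric mean of the two resulting bounds on the increment,
\[
 \|Z(x)-Z(y)\|_{L^p}\le C\ve^{3/4}|x-y|^{1/2}.
\]
We use Kolmogorov's criterion in its usual quantitative form
\cite[Theorem I.2.1 and its proof]{RY99}: if $p>2d$ and a continuous field
on $K$ satisfies $\|Z(x)\|_{L^p}\le A$ and
$\|Z(x)-Z(y)\|_{L^p}\le A|x-y|^{1/2}$, then
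$\|\sup_K|Z|\|_{L^p}\le C(K,p)A$. Thus $\sup_K|Z|$ is $O(\ve^{3/4})$ in
$L^p$. Since $\phi_\ve(x)-x-\sqrt\ve N_\ve(x)=Z(x)+\ve v(x)$, the result
follows. \hfill$\Box$

\section{Proofs for Section \ref{sec-main}}\label{sec-pf}

\noindent{\bf Proof of Theorem \ref{thm2}.}
By Proposition \ref{prop-flux} there is $\eta\in(0,r/3)$ such that
\cond{\rho} holds on $D=[r-\eta,R+\eta]$. Let $\kappa$ be the corresponding
constant, and let $K=\cB_{R+\eta}$. For $\theta\in\Sp$ and $w\in\R^d$ we
have the elementary inequality
\[
 0\le|\rho\theta+w|-\rho-\langle w,\theta\rangle\le|w|^2/(2\rho).
\]
Apply it with $w=\phi_\ve(\rho\theta)-\rho\theta$. By Proposition
\ref{prop-short}, both $w-\sqrt\ve N_\ve(\rho\theta)$ and $|w|^2$ are
$o(\sqrt\ve)$ in probability, uniformly in $\rho\in D$ and $\theta$.
Together with the continuity of the flow, this shows that the event $E$ on
which
\begin{align}
 \Big|\,|\phi_\ve(\rho\theta)|-\rho
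   -\sqrt\ve\,\langle N_\ve(\rho\theta),\theta\rangle\Big|&\le\sqrt\ve
   &&\text{for all }\rho\in D,\ \theta\in\Sp,\label{Ea}\\
 |\phi_t(x)-x|&<\eta&&\text{for all }x\in K,\ t\le\ve\label{Eb}
\end{align}
has probability tending to $1$ as $\ve\downarrow0$. Fix $\ve$ so small that
\begin{equation}\label{eps}
 \P(E)>1-\kappa\qquad\text{and}\qquad(T_1/\ve-1)\sqrt\ve\ge R-r+\eta .
\end{equation}

\emph{Shrinking.} For $\rho\in D$ let $A(\rho)$ be the event that $E$
occurs and $\langle N_\ve(\rho\theta),\theta\rangle\le-2$ for all $\theta$.
By Proposition \ref{prop-flux} and \eqref{eps}, $\P(A(\rho))>0$. On
$A(\rho)$, \eqref{Ea} gives $|\phi_\ve|\le\rho-\sqrt\ve$ on
$\partial\B_\rho$. As $\phi_\ve$ is an open map, $|\phi_\ve|$ has no
maximum inside $\B_\rho$. With \eqref{Eb} we obtain
\begin{equation}\label{step}
 \phi_\ve(\cB_\rho)\subset\cB_{\rho-\sqrt\ve},\qquad
 \phi_t(\cB_\rho)\subset\B_{\rho+\eta}\quad\text{for }t\le\ve .
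\end{equation}
Put $\rho_k=\max(R-k\sqrt\ve,\,r-\eta)$, and let $A_k$ be the event
$A(\rho_k)$ shifted to the time interval $[k\ve,(k+1)\ve]$. The $A_k$ are
independent, so with positive probability $A_k$ occurs for all
$0\le k\le T_2/\ve$. In that case induction on \eqref{step} gives
$\phi_{k\ve}(\cB_R)\subset\cB_{\rho_k}$ for these $k$. If $t\in[T_1,T_2]$
and $k=\lfloor t/\ve\rfloor$, then $\rho_k=r-\eta$ by \eqref{eps}, and so
\[
 \phi_t(\cB_R)\subset\phi_{k\ve,t}(\cB_{r-\eta})\subset\B_r .
\]
This is \eqref{shrink}.

\emph{Expansion.} Define $A(\rho)$ with $\ge2$ in place of $\le-2$. On this
event $\phi_\ve(\partial\B_\rho)$ misses $\B_{\rho+\sqrt\ve}$. Also, for
$t\le\ve$, the set $\phi_t(\partial\B_\rho)$ misses $\cB_{\rho-\eta}$, and
$|\phi_t(0)|<\eta<\rho-\eta$. A ball which contains $\phi_t(0)$ and misses
$\phi_t(\partial\B_\rho)$ lies in $\phi_t(\B_\rho)$, because its preimage is
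connected. Hence
\[
 \phi_\ve(\B_\rho)\supset\B_{\rho+\sqrt\ve},\qquad
 \phi_t(\B_\rho)\supset\cB_{\rho-\eta}\quad\text{for }t\le\ve .
\]
Concatenate as before, now with $\rho_k=\min(r+k\sqrt\ve,\,R+\eta)$. With
positive probability,
$\phi_t(\B_r)\supset\phi_{k\ve,t}(\B_{R+\eta})\supset\cB_R$ for all
$t\in[T_1,T_2]$, where $k=\lfloor t/\ve\rfloor$. This is \eqref{expand}.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm1}.}
By Proposition \ref{prop-flux}, \cond{\rho} holds on $[R-\delta,R+\delta]$
for some $\delta\in(0,R)$. Apply Theorem \ref{thm2} to this interval.
\hfill$\Box$

\section{Removing the Bessel condition}\label{sec-remove}

It remains to prove the supplementary Theorem \ref{thm3}. We show that the
flow can approximate any dilation in arbitrarily short time. The use of Lie
brackets of trigonometric vector fields is borrowed from geometric control
theory; see Agrachev and Sarychev \cite{AS20} and, for gradient fields on
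the torus, Beauchard and Pozzoli \cite{BP24}.

Give $\mathcal C=C(\R^d,\R^d)$ the topology of locally uniform convergence.
Let $G$ be the set of $f\in\mathcal C$ such that for every open $U\ni f$
there are arbitrarily small $t>0$ with $\P(\phi_t\in U)>0$. This set is
closed. It is also closed under composition, since composition is
continuous and the flow has stationary independent increments. Write
$e^{tV}$ for the flow of a vector field $V$. Let $L$ be the set of smooth,
globally Lipschitz $V$ such that $e^{tV}\in G$ for all $t\in\R$.

\begin{propo}\label{prop-dil}
If $\mu_1>0$, then $G$ contains $x\mapsto cx$ for every $c>0$.
\end{propo}

\noindent{\bf Proof.}
\emph{Step 1: closure properties of $L$.} We use the stability of Euler's
scheme: if $V$ is globally Lipschitz and $U$ is a neighborhood of $e^V$,
there are a compact set $K$ and $\delta>0$ such that, for all large $n$,
\begin{equation}\label{euler}
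 \max_{k\le n}\,\sup_K|f_k-\id-V/n|\le\delta/n
 \quad\Longrightarrow\quad f_n\circ\dots\circ f_1\in U .
\end{equation}
Indeed, let $K$ contain the unit neighborhood of the trajectories issuing
from a given compact set. While the error $a_k$ after $k$ steps is at most
$1$, it obeys $a_{k+1}\le(1+\operatorname{Lip}(V)/n)\,a_k+\delta/n+C/n^2$.

In particular $e^V\in G$ whenever there are $f_n\in G$ with
$n(f_n-\id)\to V$ in $\mathcal C$. Let $X,Y\in L$, and note that $L$ is
closed under scalar multiplication. Taking $f_n=e^{X/n}\circ e^{Y/n}$ shows
that $L$ is a vector space. Taking
$f_n=e^{-hY}\circ e^{-hX}\circ e^{hY}\circ e^{hX}$ with $h=n^{-1/2}$ shows
that $L$ contains $[X,Y]=(DY)X-(DX)Y$ if this is globally Lipschitz. By
Gronwall's inequality, $L$ also contains any smooth, globally Lipschitz
field in its closure.

\emph{Step 2: plane waves.} Fix $s>0$ in the support of $M_P$, and let
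$W(x)=c\cos(s\langle u,x\rangle+\beta)\,u$ with $u\in\Sp$ and
$c,\beta\in\R$. The support $S$ of the centered Gaussian law of $N$ is a
closed linear subspace of $\mathcal C$ \cite[Theorem 3.6.1]{Bog98}. A
continuous linear functional on $\mathcal C$ is a compactly supported
measure $m$. If it vanishes on $S$, then \eqref{var} and continuity give
$\langle\widehat m(su),u\rangle=0$, so it vanishes on $W$. By the
Hahn--Banach theorem, $W\in S$.

Hence $\P(\sup_K|N-W|<\delta/2)>0$ for all $K$ and $\delta$. By Proposition
\ref{prop-short} with $\ve=n^{-2}$, the event
$\sup_K|\phi_\ve-\id-W/n|\le\delta/n$ has positive probability for large
$n$. Concatenating $n$ such events and using \eqref{euler} gives
$\P(\phi_{1/n}\in U)>0$ for any given neighborhood $U$ of $e^W$. As $c$ is
arbitrary, $W\in L$.

\emph{Step 3: shears.} For $u,u'\in\Sp$,
\[
 \big[e^{is\langle u,x\rangle}u,\ e^{is\langle u',x\rangle}u'\big]
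 =is\,\langle u,u'\rangle\,e^{is\langle u+u',x\rangle}(u'-u),
\]
and the real part of this field is in $L$ by Steps 1 and 2. Let $j\ne k$
and $0<\alpha<\pi/4$, and take
$u,u'=(\sin\alpha)e_k\mp(\cos\alpha)e_j$. We find that
$\sin(2sx_k\sin\alpha)\,e_j\in L$. Dividing by $2s\sin\alpha$ and letting
$\alpha\to0$ gives $x_ke_j\in L$. So $G$ contains the elementary shear
matrices, and hence the group $SL(d,\R)$ which they generate.

\emph{Step 4: dilations.} Let $Q\in SL(d,\R)$ be diagonal with $j$-th entry
$\lambda>0$. Conjugating the flow of $\sin(sx_j)e_j\in L$ by $Q$ shows that
$\lambda\sin(sx_j/\lambda)e_j\in L$. Letting $\lambda\to\infty$ gives
$x_je_j\in L$. The sum of these fields generates the dilations.
\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm3}.}
The positive zeros of $\J_{d/2}$ are isolated, so there are $r'\in(0,r)$
and $R'>R$ for which \cond{r'} and \cond{R'} hold.

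The set of $f\in\mathcal C$ with $f(\cB_R)\subset\B_{r'}$ is open and
contains a dilation. So there is $t_0<T_1$ with
$\P(\phi_{t_0}(\cB_R)\subset\B_{r'})>0$. By Theorem \ref{thm2} with both
radii equal to $r'$, the independent event that
$\phi_{t_0,t}(\cB_{r'})\subset\B_{r'}$ for all $t\in[T_1,T_2]$ also has
positive probability. This gives \eqref{shrink}.

For \eqref{expand}, use the open set of $f$ with $|f(0)|<R'$ and $|f|>R'$
on $\partial\B_r$. It contains a dilation, and every homeomorphism in it
satisfies $f(\B_r)\supset\cB_{R'}$. Conclude in the same way, using Theorem
\ref{thm2} with both radii equal to $R'$. \hfill$\Box$

\end{document}
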